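\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\bp}{{\bf P}}
\newcommand{\be}{{\bf E}}
\newcommand{\var}{{\rm Var}\,}
\newcommand{\cg}{{\cal G}}
\newcommand{\eqd}{\stackrel{{\cal D}}{=}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\centerline{\Large\bf THE ARCSINE LAW FOR IMPATIENT}
\medskip
\centerline{\Large\bf AND AGEING RANDOM WALKS}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textit{Abstract:} Suppose that a simple random walk on the line
needs time $s_k$ to cross an edge which it has crossed $k$ times before.
Engl\"ander and Volkov asked what becomes of the arcsine law for this walk.
We answer their question for arbitrary passage times. The fraction of time
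spent on the positive side has a limit law if and only if its variance
converges, and this happens if and only if $s_0+\dots+s_k$ is regularly
varying. For index $p$ the limit is the beta law with both parameters
$1/(1+p)$. Even when there is no limit law, decreasing passage times keep
the variance asymptotically between those of the uniform and the arcsine
law. We end with an integral test for the lower classes of the occupation
time, again for arbitrary passage times.

\section{Introduction}

Let $S_0=0,S_1,S_2,\ldots$ be a simple symmetric random walk on the
integers, and let $s_0>0$ and $s_1,s_2,\ldots\geq 0$ be given numbers, the
{\it passage times}. We run the walk in continuous time according to the
following rule: a step along an edge which has been crossed $k$ times
before, in either direction, lasts $s_k$ units of time. This model is due to
Engl\"ander and Volkov \cite{EV}, who call the walk {\it impatient} when
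$s_k$ decreases and {\it ageing} when $s_k$ increases. The first $k$
crossings of an edge take time $F(k)$, where
\begin{equation}
F(y):=\sum_{0\leq k<[y]}s_k,\qquad y\geq 0,
\end{equation}
and $[y]$ is the integer part. Every new edge costs $s_0$, so the walk is
defined for all $t\geq0$. Let $A(t)$ be the amount of time in $[0,t]$ spent
in crossing the edges $\{x,x+1\}$, $x\geq 0$, and put
$$
R(t):=\frac{A(t)}{t}.
$$
By symmetry $\be R(t)=1/2$.

The limit law of $R(t)$ is known in two cases. The first is classical, see
L\'evy \cite{LE} and Erd\H os and Kac \cite{EK}.

\medskip\noindent
{\bf Theorem A:} {\it If $s_k=1$ for all $k$, then}
$$
\lim_{t\to\infty}\bp(R(t)\leq r)=\frac2\pi\arcsin\sqrt r,\qquad 0\leq r\leq1.
$$

In the second case only new edges take time.

\medskip\noindent
{\bf Theorem B:} (\cite{EV}, Section 6) {\it If $s_0=1$ and $s_k=0$ for
$k\geq1$, then $R(n)$ converges in distribution to the uniform law on
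$[0,1]$.}

\medskip
Engl\"ander and Volkov expected impatience to make the limit more balanced
than the arcsine law, and they asked how general passage times modify it
(Section 6, Problem 4 in the arXiv version of \cite{EV}). As far as we know,
no further case has been settled.

Generalized arcsine laws have a long history. Lamperti \cite{LA} gave
necessary and sufficient conditions, in terms of regular variation, for
processes which regenerate at the origin. See also Barlow, Pitman and Yor
\cite{BPY}, Watanabe \cite{WA} and, for time-changed regenerative processes,
Yamato \cite{YA}. These works rest on the independence of the durations of
the excursions. That independence fails in the present model, where each
excursion changes the speed of all later ones on the same side. Beta laws
were found for another process with memory, perturbed Brownian motion, by
Carmona, Petit and Yor \cite{CPY}.

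Recall that $F$ is regularly varying with index $p\in[0,\infty)$ if
$F(cy)/F(y)\to c^p$ as $y\to\infty$ for all $c>0$. We say that $F$ is
regularly varying with index $\infty$ if $F(cy)/F(y)\to\infty$ for all $c>1$.
Our first result identifies the limit.

\begin{theorem}
Let $F$ be regularly varying with index $p$. If $p<\infty$, then with
$\theta=1/(1+p)$
$$
\lim_{t\to\infty}\bp(R(t)\leq r)=\frac{\Gamma(2\theta)}{\Gamma(\theta)^2}
\int_0^r (y(1-y))^{\theta-1}\,dy,\qquad 0\leq r\leq 1.
$$
If $p=\infty$, then $R(t)$ converges in distribution to the law with mass
$1/2$ at each of $0$ and $1$.
\end{theorem}

For example, if $s_k\sim k^{-\alpha}$, then $\theta=1/(2-\alpha)$ for
$-\infty<\alpha<1$, and the limit is uniform for $\alpha\geq1$. It is also
uniform whenever $\sum s_k<\infty$.

The uniform law has variance $1/12$ and the arcsine law has variance $1/8$.
The next theorem confirms, with no regularity assumption, that impatience
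works towards balance and ageing against it.

\begin{theorem}
For arbitrary passage times
$$
\liminf_{t\to\infty}\var R(t)\geq\frac1{12}.
$$
If $s_k$ is non-increasing, then $\limsup_{t\to\infty}\var R(t)\leq1/8$. If
$s_k$ is non-decreasing, then $\liminf_{t\to\infty}\var R(t)\geq1/8$.
\end{theorem}

Our main result is that Theorem 1.1 covers every case in which a limit
exists, and that the variance alone decides this.

\begin{theorem}
For arbitrary passage times the following are equivalent.
\begin{itemize}
\item[\rm(i)] $R(t)$ converges in distribution as $t\to\infty$.
\item[\rm(ii)] $\var R(t)$ converges as $t\to\infty$.
\item[\rm(iii)] $F$ is regularly varying with some index $p\in[0,\infty]$.
\end{itemize}
In this case
$\displaystyle\lim_{t\to\infty}\var R(t)=\frac14-\frac1{2(3+p)}$.
\end{theorem}

Thus the arcsine law survives exactly when $p=1$, and the limit is uniform
exactly when $F$ is slowly varying. Monotonicity of the passage times does
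not guarantee a limit. If $s_k=2^{-j}$ for $4^j\leq k+1<4^{j+1}$, then
$F(2y)/F(y)$ tends to $4/3$ along $y=4^j$ and to $3/2$ along $y=2\cdot4^j$,
so this impatient walk has no limit law.

Section 2 embeds the walk in a Wiener process and expresses its clock through
a squared Bessel process. Theorems 1.1, 1.2 and 1.3 are proved in Sections 3,
4 and 5. Section 6 describes by an integral test how small $A(t)$ can be
along almost every path.

\section{Preliminaries}

Let $W(t)$ be a standard Wiener process with local time $\eta(x,t)$, and let
$\gamma(\ell):=\inf\{t:\eta(0,t)>\ell\}$. We realize the walk as
$S_k=W(\tau_k)$, where $\tau_0=0$ and
$$
\tau_{k+1}:=\min\{t>\tau_k:\ |W(t)-W(\tau_k)|=1\}.
$$
We need the Ray--Knight theorem (cf. Revuz and Yor \cite{RY}, Chapter XI).

\medskip\noindent
{\bf Theorem C:} {\it For fixed $\ell>0$ the process
$Z(x)=\eta(x,\gamma(\ell))$, $x\geq0$, is a squared Bessel process of
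dimension $0$ started from $\ell$, that is, a diffusion with generator
$2z\,d^2/dz^2$. It is absorbed in $0$ at
$\zeta=\max_{t\leq\gamma(\ell)}W(t)$.}

\medskip
The process $Z(nx)/n$ is of the same kind, started from $\ell/n$, and
\begin{equation}
\bp(\zeta>x)\leq\frac{\ell}{2x}\quad(x>0),\qquad
\bp(\max Z>y)=\frac\ell y\quad(y\geq\ell). \label{tails}
\end{equation}

The excursions of the walk from $0$ correspond to the excursions of $W$ which
reach $1$ or $-1$. We give each of them as {\it label} the value of
$\eta(0,\cdot)$ during that excursion. By It\^o's excursion theory, the
positive and the negative excursions form two independent marked Poisson
processes, whose labels have intensity $1/2$. Let $U_x(\ell)$,
$x=0,1,\ldots$, be the number of steps from $x$ to $x+1$ in the excursions
with label at most $\ell$. Then $U_0(\ell)$ is Poisson with mean $\ell/2$,
and $(U_x(\ell))_{x\geq0}$ is a Galton--Watson process with offspring
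probabilities $2^{-k-1}$, $k\geq0$, which have mean $1$ and variance $2$
(cf. Knight \cite{KN}). The total duration of the positive excursions with
label at most $\ell$ is
\begin{equation}
\Theta^+(\ell):=\sum_{x=0}^\infty F(2U_x(\ell)).
\end{equation}
Define $\Theta^-(\ell)$ in the same way for the negative side. The two sides
have no edge in common, so $\Theta^+$ and $\Theta^-$ are independent
non-decreasing processes with the same law. For $a,b>0$ put
$$
\rho^\pm(a):=\min\{\ell:\Theta^\pm(\ell)>a\},\qquad
\pi(a,b):=\bp(\rho^+(a)<\rho^-(b)).
$$
Note that $\rho^\pm(a)>\ell$ if and only if $\Theta^\pm(\ell)\leq a$. Also,
$\rho^+(a)\neq\rho^-(b)$ a.s., since the two sets of labels are disjoint.

The first lemma is a form of Williams' formula (\cite{WI}, see also
\cite{WA}). It does not need independent increments.

\begin{lemma}
For $a,b>0$ we have almost surely
$$
\{A(a+b)>a\}\subset\{\rho^+(a)<\rho^-(b)\}\subset\{A(a+b)\geq a\}.
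$$
\end{lemma}

\pf Suppose that $\rho^+(a)<\rho^-(b)$, and let $t_0$ be the time at which
the excursion with label $\rho^+(a)$ ends. Then $A(t_0)>a$ and
$t_0-A(t_0)\leq b$. Both $A(t)$ and $t-A(t)$ are non-decreasing. Hence
$A(a+b)\geq a$ follows from the first inequality if $t_0\leq a+b$, and from
the second if $t_0>a+b$. In the same way $\rho^-(b)<\rho^+(a)$ implies
$A(a+b)\leq a$. $\Box$

\medskip
The next lemma is known in much sharper forms, and we include the short proof
of what we need. It writes the continuous local time as a sum of exponential
variables, one for each visit of the embedded walk, as Cs\'aki, F\"oldes and
R\'ev\'esz \cite{CFR} do for the Bessel process. For the Wiener process such
comparisons go back to \cite{KN}.

\begin{lemma}
For fixed $\ell>0$, as $n\to\infty$ through real values,
$$
\frac1n\sup_{x\geq0}\,|2U_{[x]}(n\ell)-\eta(x,\gamma(n\ell))|\to0
\qquad\mbox{in probability}.
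$$
\end{lemma}

\pf Both terms vanish for $x\geq\max_{t\leq\gamma(n\ell)}W(t)$, so by
(\ref{tails}) it is enough to consider $x\leq Mn$ with $M$ fixed. By scaling
and the continuity of $Z$ we may also take $x$ to be an integer. Write
$U_x=U_x(n\ell)$. For $x\geq1$ the walk visits $x$ exactly $U_{x-1}+U_x$
times before $\gamma(n\ell)$. If $S_k=x$, then the local time collected at
$x$ during $[\tau_k,\tau_{k+1}]$ is exponential with mean $1$. By the strong
Markov property and symmetry, these variables are independent of each other
and of $(U_y)_{y\geq0}$. Moreover, given $U_{x-1}$, the variable $U_x$ is a
sum of $U_{x-1}$ independent geometric variables with mean $1$. Since
$\be U_x^2=O(n^2)$ uniformly for $x\leq Mn$, we get
$$
\be\big(\eta(x,\gamma(n\ell))-U_{x-1}-U_x\big)^4+\be(U_x-U_{x-1})^4=O(n^2).
$$
Also $\be(2U_0-n\ell)^4=O(n^2)$. By Markov's inequality, the probability that
the difference in the lemma exceeds $\varepsilon n$ for some integer
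$x\leq Mn$ is $O(\varepsilon^{-4}n^{-1})$. $\Box$

\medskip
We call $f:(0,\infty)\to[0,\infty]$ a {\it profile} if it is non-decreasing,
right-continuous, finite near $0$ and not identically $0$. Put
$\omega:=\sup\{z:f(z)<\infty\}\leq\infty$ and
$$
I(\ell):=\int_0^\zeta f(Z(x))\,dx,\qquad Z(0)=\ell.
$$
We say that a sequence of pairs $(n_j,H_j)$ of positive numbers {\it has
profile} $f$ if $n_j\to\infty$, $c_j:=n_jH_j\to\infty$, and
$$
f_j(z):=\frac{F(n_jz)}{H_j}\to f(z)
$$
at every continuity point of $f$, as a function with values in $[0,\infty]$.

The natural pair for a given time $t$ is obtained as follows. Let
\begin{equation}
G(n):=nF(n),\qquad g(t):=\max\{n=0,1,\ldots:\ G(n)\leq t\}. \label{gdef}
\end{equation}
For $t\geq s_0$ the numbers $n=g(t)$ and $H=t/n$ satisfy
\begin{equation}
nH=t,\qquad F(n)\leq H<(1+1/n)F(n+1). \label{pair}
\end{equation}
By Helly's theorem, every sequence $t_j\to\infty$ has a subsequence along
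which these pairs have a profile. Indeed, by (\ref{pair}) any limit of $f_j$
is at most $1$ on $(0,1)$ and at least $1$ on $(1,\infty)$.

\begin{lemma}
If $(n_j,H_j)$ has profile $f$, then for every $\ell>0$ the variables
$\Theta^+(n_j\ell)/c_j$ converge to $I(\ell)$ in distribution on
$[0,\infty]$.
\end{lemma}

\pf With $V_j(x):=2U_{[n_jx]}(n_j\ell)/n_j$ we have
$$
\frac{\Theta^+(n_j\ell)}{c_j}=\int_0^\infty f_j(V_j(x))\,dx.
$$
The process $V_j$ is a functional of the Wiener process $W(n_j^2t)/n_j$.
Replace this by the same Wiener process for all $j$. Then $V_j=0$ on
$[\zeta,\infty)$, and $V_j\to Z$ uniformly in probability by Lemma 2.2.
Passing to subsequences, we may assume that this convergence is almost sure.
The process $Z$ spends no time in the countable set of discontinuities of
$f$. Since the $f_j$ are monotone, it follows that $f_j(V_j(x))\to f(Z(x))$
for almost every $x<\zeta$. If $\max Z<\omega$, the integrals converge to
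$I(\ell)$ by bounded convergence. If $\max Z>\omega$, they tend to
$\infty=I(\ell)$ by Fatou's lemma. By (\ref{tails}), $\max Z\neq\omega$ a.s.
$\Box$

\medskip
For a profile $f$ and $\lambda>0$ define
$$
u_\lambda(\ell):=\be e^{-\lambda I(\ell)},\qquad u_\lambda(0):=1,\qquad
m(\ell):=\frac{f(\ell)}{2\ell}.
$$

\begin{lemma}
The function $u=u_\lambda$ is continuous and non-increasing on $[0,\infty)$,
positive exactly on $[0,\omega)$, and tends to $0$ at infinity. On
$(0,\omega)$ it has a locally absolutely continuous derivative, and
\begin{equation}
u''=\lambda m u\qquad\mbox{a.e.} \label{ode}
\end{equation}
Moreover, $\ell u'(\ell)\to0$ as $\ell\to0$. The same holds as
$\ell\to\infty$ if $\omega=\infty$, while $u'$ is bounded near $\omega$ if
$\omega<\infty$.
\end{lemma}

\pf A time change turns $Z$ into a Wiener process $B$, started from $\ell$
and stopped at the time $T$ when it hits $0$. It gives
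\begin{equation}
I(\ell)\eqd\Lambda(T),\qquad\Lambda(s):=\frac12\int_0^s m(B(v))\,dv.
\label{timech}
\end{equation}
Equation (\ref{ode}) now follows from the Feynman--Kac formula (cf. It\^o and
McKean \cite{IM}, Chapter 4). In particular $u$ is convex on $(0,\omega)$. By
scaling, $I(\ell)\eqd\ell\int_0^\zeta f(\ell Z(x))\,dx$ with $Z(0)=1$. Hence
$u$ is non-increasing, $u(0+)=1$ and $u(\infty)=0$. If $\omega<\infty$, then
$I(\ell)$ is finite on $\{\max Z<\omega\}$ and infinite on
$\{\max Z>\omega\}$. So by (\ref{tails}) we have $u>0$ on $(0,\omega)$ and
$u(\ell)\leq(1-\ell/\omega)^+$. If $\omega=\infty$, then $I(\ell)$ is finite
and $u>0$ everywhere. The remaining claims follow from convexity, which gives
$\ell|u'(\ell)|\leq2(u(\ell/2)-u(\ell))$. $\Box$

\section{Proof of Theorem 1.1}

Let $t\to\infty$ and take $n,H$ as in (\ref{pair}).

Assume first that $p<\infty$. Then $F(n+1)/F(n)\to1$, so $H\sim F(n)$ and the
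profile is $f(z)=z^p$. Let $Y$ be a gamma variable with density
$y^{\theta-1}e^{-y}/\Gamma(\theta)$. We claim that
\begin{equation}
I(\ell)\eqd\frac{\theta^2\ell^{1/\theta}}{2Y}. \label{invgamma}
\end{equation}
This is a form of the known law of the hitting time of $0$ for a Bessel
process (cf. Getoor and Sharpe \cite{GS}), and it can be checked directly.
Integrating the $y$-derivative of $y^{\theta-1}e^{-y-z/y}$ over $(0,\infty)$
shows that $h(z):=\be e^{-z/Y}$ satisfies $zh''+(1-\theta)h'=h$. Hence
$h(\lambda\theta^2\ell^{1/\theta}/2)$ solves (\ref{ode}) with
$m(\ell)=\ell^{p-1}/2$. By the maximum principle, (\ref{ode}) has only one
bounded solution with value $1$ at $0$. This proves (\ref{invgamma}).

By Lemma 2.3 and (\ref{invgamma}), for $a,\ell>0$
$$
\bp(\rho^+(at)>n\ell)=\bp(\Theta^+(n\ell)\leq at)\to
\bp\big((2aY/\theta^2)^\theta>\ell\big).
$$
So $\rho^\pm(at)/n$ converges in distribution to $(2aY/\theta^2)^\theta$. If
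$\tilde Y$ is an independent copy of $Y$, then for $0<r<1$
$$
\pi(rt,(1-r)t)\to\bp(rY<(1-r)\tilde Y)
=\bp\Big(\frac{\tilde Y}{Y+\tilde Y}>r\Big).
$$
The ratio $\tilde Y/(Y+\tilde Y)$ has the beta law in the theorem. By Lemma
2.1
\begin{equation}
\bp(R(t)>r)\leq\pi(rt,(1-r)t)\leq\bp(R(t)\geq r), \label{sand}
\end{equation}
and the assertion follows.

If $p=\infty$, then (\ref{pair}) shows that the profile is $0$ on $(0,1)$ and
$\infty$ on $[1,\infty)$. By (\ref{tails}), $I(\ell)$ equals $0$ with
probability $(1-\ell)^+$ and $\infty$ otherwise. Hence for every $a>0$ the
limit law of $\rho^\pm(at)/n$ is uniform on $[0,1]$. Therefore
$\pi(rt,(1-r)t)\to1/2$ for all $0<r<1$, and (\ref{sand}) completes the proof.
$\Box$

\section{Proof of Theorem 1.2}

We first compute the limit of the variance along a sequence with an arbitrary
profile $f$. Let $\tilde I(\ell)$ be an independent copy of $I(\ell)$, and
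put
$$
Q_f(t):=\frac12\int_0^\omega
\be\big(t-I(\ell)-\tilde I(\ell)\big)^+f(\ell)\,d\ell.
$$
Then for $\lambda>0$
\begin{equation}
\int_0^\infty e^{-\lambda t}Q_f(t)\,dt=
\frac1{2\lambda^2}\int_0^\omega fu_\lambda^2\,d\ell. \label{lapq}
\end{equation}

\begin{lemma}
The integrals in {\rm(\ref{lapq})} are finite. If $(n_j,H_j)$ has profile
$f$, then for every $t>0$
$$
\lim_{j\to\infty}\var R(c_jt)=\frac14-\frac{Q_f(t)}{t^2}.
$$
\end{lemma}

\pf For $\lambda,\mu>0$ let
$K(\lambda,\mu):=-\int_0^\omega u_\mu u_\lambda'\,d\ell$ and
$w:=u_\lambda u_\mu'-u_\mu u_\lambda'$. By Lemma 2.4,
$w'=(\mu-\lambda)mu_\lambda u_\mu$, and $\ell w(\ell)$ tends to $0$ at both
ends of $(0,\omega)$. Hence
$$
2K(\lambda,\mu)-1=\int_0^\omega w\,d\ell=-\int_0^\omega\ell w'\,d\ell
=\frac{\lambda-\mu}2\int_0^\omega fu_\lambda u_\mu\,d\ell.
$$
Since $u_\lambda\leq u_{\lambda/2}$, this shows that (\ref{lapq}) is finite
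for every $\lambda>0$. So $Q_f$ is finite and convex, hence continuous. By
dominated convergence, the function
$$
k(\varepsilon):=\frac{K(\lambda+\varepsilon,\lambda-\varepsilon)}
{\lambda^2-\varepsilon^2},\qquad|\varepsilon|<\lambda,
$$
is differentiable at $0$, and $k'(0)$ equals the right side of (\ref{lapq}).

Let $e_\lambda,e_\mu$ be exponential variables with rates $\lambda,\mu$,
independent of each other and of $W$. By Lemma 2.3
$$
\bp(\rho^+(c_je_\lambda)>n_j\ell)=\be e^{-\lambda\Theta^+(n_j\ell)/c_j}
\to u_\lambda(\ell).
$$
The limit is the tail of a continuous probability law. Therefore
$\bp(\rho^+(c_je_\lambda)<\rho^-(c_je_\mu))\to K(\lambda,\mu)$. In other
words, for $|\varepsilon|<\lambda$
$$
k_j(\varepsilon):=\int_0^\infty\!\!\int_0^\infty
e^{-\lambda(a+b)+\varepsilon(b-a)}\pi(c_ja,c_jb)\,da\,db\to k(\varepsilon).
$$
The functions $k_j$ are convex, so $k_j'(0)\to k'(0)$.

Now let
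$$
Q_j(t):=c_j^{-2}\,\be\big(A(c_jt)(c_jt-A(c_jt))\big)
=t^2\Big(\frac14-\var R(c_jt)\Big).
$$
This function is non-decreasing. As $y(t-y)=\int_0^y(t-2a)\,da$, Lemma 2.1
gives
$$
Q_j(t)=\int_0^t(t-2a)\,\pi(c_ja,c_j(t-a))\,da.
$$
Hence $\int_0^\infty e^{-\lambda t}Q_j(t)\,dt=k_j'(0)$, which converges to
(\ref{lapq}) for every $\lambda>0$. By the continuity theorem for Laplace
transforms (Feller \cite{FE}, Section XIII.1), $Q_j(t)\to Q_f(t)$. $\Box$

\medskip
The following identity is the key to both Theorem 1.2 and Theorem 1.3.

\begin{lemma}
If the profile $f$ is finite everywhere, then for every $\lambda>0$
\begin{equation}
3\int_0^\infty u_\lambda^2(\ell)f(\ell)\,d\ell
+\int_{(0,\infty)}u_\lambda^2(\ell)\,\ell\,df(\ell)=\frac2\lambda.
\label{virial}
\end{equation}
\end{lemma}

\pf Write $u=u_\lambda$. By Lemma 2.4 and integration by parts
\begin{equation}
\frac\lambda2\int_0^\infty fu^2\,d\ell=\int_0^\infty\ell uu''\,d\ell
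=\frac12-\int_0^\infty\ell(u')^2\,d\ell. \label{parts}
\end{equation}
Using (\ref{ode}) once more,
$$
d\Big(\ell^2(u')^2-\frac\lambda2\,\ell fu^2\Big)
=2\ell(u')^2\,d\ell-\frac\lambda2\,fu^2\,d\ell-\frac\lambda2\,\ell u^2\,df.
$$
The function in brackets tends to $0$ as $\ell\to0$. It also tends to $0$
along some sequence $\ell\to\infty$, because $fu^2$ is integrable. So the
right side has integral $0$, and (\ref{parts}) gives (\ref{virial}). $\Box$

\medskip
Dividing (\ref{virial}) by $2\lambda^2$ and inverting the Laplace transforms,
we obtain for finite profiles
\begin{equation}
3Q_f(t)+Q_f^*(t)=\frac{t^2}2, \label{qq}
\end{equation}
where
$$
Q_f^*(t):=\frac12\int_{(0,\infty)}
\be\big(t-I(\ell)-\tilde I(\ell)\big)^+\ell\,df(\ell)\geq0.
$$
In particular $Q_f(1)\leq1/6$. If $f(\ell)/\ell$ is non-increasing, then
$\ell\,df\leq f\,d\ell$. So $Q_f^*\leq Q_f$, and (\ref{qq}) gives
$Q_f(1)\geq1/8$. If $f(\ell)/\ell$ is non-decreasing, we get
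$Q_f(1)\leq1/8$ in the same way.

The two upper bounds remain true if $f$ takes the value $\infty$. Indeed, the
finite profiles $f^M(\ell):=\min(f(\ell),M\ell)$ increase to $f$ as
$M\to\infty$, and $f^M(\ell)/\ell$ is non-decreasing when $f(\ell)/\ell$ is.
The corresponding variables $I(\ell)$ converge monotonically, so Fatou's
lemma gives $Q_f(1)\leq\liminf_MQ_{f^M}(1)$.

Now let $t_j\to\infty$. Along a subsequence the pairs (\ref{pair}) have a
profile $f$, and by Lemma 4.1
$$
\var R(t_j)\to\frac14-Q_f(1)\geq\frac1{12}.
$$
If $s_k$ is non-increasing, then so are $F(k)/k$ and $f(\ell)/\ell$. Hence
$f$ is finite, and the limit is at most $1/8$. If $s_k$ is non-decreasing,
then so is $f(\ell)/\ell$, and the limit is at least $1/8$. $\Box$

\section{Proof of Theorem 1.3}

We need to know that the functions $u_\lambda^2$ determine a measure.
Completeness theorems for squares of solutions go back to Borg \cite{BO}. The
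proof below is a linearized version of the argument by which Bennewitz
\cite{BE} proved the Borg--Marchenko theorem.

\begin{lemma}
Let $f$ be a profile with $0<f<\infty$ everywhere, and let $\nu$ be a signed
Radon measure on $(0,\infty)$. Assume that for every $\lambda>0$
$$
\int u_\lambda^2\,d|\nu|<\infty\qquad\mbox{and}\qquad
\int u_\lambda^2\,d\nu=0.
$$
Then $\nu=0$.
\end{lemma}

\pf Fix $x>0$. Since $u_1\geq u_1(x)>0$ on $(0,x]$, we have
$|\nu|((0,x])<\infty$. For complex $\lambda$ and $0\leq y\leq z$ let
$D_\lambda(z,y)$ be the solution of
$$
D_\lambda(z,y)=z-y+\lambda\int_y^z(z-v)\,m(v)D_\lambda(v,y)\,dv.
$$
As a function of $z$, it solves (\ref{ode}) with value $0$ and derivative $1$
at $y$. On $(0,x]$ we have $m(v)\leq C/v$ with $C=f(x)/2$. By iteration,
$D_\lambda(x,y)$ is entire in $\lambda$, and for $0\leq y\leq x$
$$
|D_\lambda(x,y)|\leq x\sum_{k=0}^\infty\frac{(C|\lambda|x)^k}{k!\,(k+1)!}
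\leq x\exp\big(2\sqrt{C|\lambda|x}\,\big).
$$
Consequently
$$
\Phi(\lambda):=\int_{(0,x]}D_\lambda^2(x,y)\,\nu(dy)
$$
is an entire function of order at most $1/2$. We show that $\Phi\equiv0$.

Let $\lambda>0$ and $\varphi_\lambda(z):=D_\lambda(z,0)$. The Wronskian
$\varphi_\lambda'u_\lambda-\varphi_\lambda u_\lambda'$ is constant. Letting
$z\to0$ and using Lemma 2.4, we see that it equals $1$. Hence
\begin{equation}
D_\lambda(x,y)=\varphi_\lambda(x)u_\lambda(y)-u_\lambda(x)\varphi_\lambda(y),
\qquad 0<y\leq x. \label{cross}
\end{equation}
The Green function of (\ref{ode}) has the usual probabilistic representation
(cf. \cite{IM}, Chapter 4)
\begin{equation}
\cg_\lambda(z,y):=\varphi_\lambda(z\wedge y)\,u_\lambda(z\vee y)
=\frac12\,\be_z\int_0^Te^{-\lambda\Lambda(s)}\,L(y,ds). \label{green}
\end{equation}
Here $B,T,\Lambda$ are as in (\ref{timech}), $B(0)=z$, and $L$ is the local
time of $B$. The right side equals $z\wedge y$ at $\lambda=0$, and it extends
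$\cg_\lambda$ analytically to ${\rm Re}\,\lambda>0$, with
\begin{equation}
|\cg_\lambda(z,y)|\leq\cg_{{\rm Re}\,\lambda}(z,y)\leq z\wedge y.
\label{dom}
\end{equation}
Moreover, $\cg_\lambda(z,y)$ decreases to $0$ as $\lambda\uparrow\infty$,
since $f>0$ makes $\Lambda(s)>0$ for $s>0$.

Square (\ref{cross}) and integrate over $(0,x]$. By assumption
$\int_{(0,x]}u_\lambda^2\,d\nu=-\int_{(x,\infty)}u_\lambda^2\,d\nu$. Thus for
$\lambda>0$
\begin{align}
\Phi(\lambda)={}&\int_{(0,x]}\cg_\lambda^2(x,y)\,\nu(dy)
-\int_{(x,\infty)}\cg_\lambda^2(x,y)\,\nu(dy)\nonumber\\
&-2\,\cg_\lambda(x,x)\int_{(0,x]}\cg_\lambda(y,y)\,\nu(dy). \label{phi}
\end{align}
For every $\lambda>0$ these integrals converge absolutely; for the second one
note that $\cg_\lambda(x,y)=\varphi_\lambda(x)u_\lambda(y)$ when $y>x$. By
(\ref{dom}), the right side of (\ref{phi}) is analytic for
${\rm Re}\,\lambda>0$ and bounded for ${\rm Re}\,\lambda\geq1$. So
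(\ref{phi}) holds there, and $\Phi$ is bounded on the line
${\rm Re}\,\lambda=1$. By the Phragm\'en--Lindel\"of theorem, an entire
function of order less than $1$ which is bounded on a line is constant.
Letting $\lambda\uparrow\infty$ in (\ref{phi}), we see by dominated
convergence that the constant is $0$.

In particular
$$
\Phi(0)=\int_{(0,x]}(x-y)^2\,\nu(dy)=0.
$$
This holds for every $x>0$. Differentiating three times in the sense of
distributions gives $\nu=0$. $\Box$

\medskip
We turn to the theorem. By Theorem 1.1, (iii) implies (i), and the limit law
has the stated variance. Since $R(t)$ is bounded, (i) implies (ii). It
remains to deduce (iii) from (ii).

Let $\var R(t)\to1/4-q$. By Theorem 1.2, $0\leq q\leq1/6$. Whenever a
sequence $(n_j,H_j)$ has a profile $f$, Lemma 4.1 gives $Q_f(t)=qt^2$. Hence
by (\ref{lapq})
\begin{equation}
\int_0^\omega fu_\lambda^2\,d\ell=\frac{4q}\lambda\qquad
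\mbox{for all }\lambda>0. \label{const}
\end{equation}

\smallskip\noindent
{\it Case $q=0$.} Suppose that $F$ is not regularly varying with index
$\infty$. Then $F(cn_j)/F(n_j)$ is bounded for some $c>1$ and some
$n_j\to\infty$. Along a subsequence, $(n_j,F(n_j))$ has a profile $f$ with
$1\leq f<\infty$ on $(1,c)$. By Lemma 2.4 the left side of (\ref{const}) is
then positive, a contradiction. So (iii) holds with $p=\infty$.

\smallskip\noindent
{\it Case $q>0$.} We first show that
\begin{equation}
\sup_{y\geq1}\frac{F(2y)}{F(y)}<\infty. \label{doub}
\end{equation}
Otherwise there are $y_j\to\infty$ with $F(2y_j)/F(y_j)\geq j^j$. Divide
$[y_j,2y_j]$ into $j$ intervals of equal length. One of them, say
$[n_j,n_j']$, satisfies $F(n_j')\geq jF(n_j)$, and $n_j'/n_j\to1$. With
$H_j=(F(n_j)F(n_j'))^{1/2}$, the profile of $(n_j,H_j)$ is $0$ on $(0,1)$ and
$\infty$ on $[1,\infty)$. Then the left side of (\ref{const}) vanishes, a
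contradiction.

Now let $n_j\to\infty$ be arbitrary and $H_j=F(n_j)$. By (\ref{doub}) and
Helly's theorem, a subsequence has a profile $f$ with $0<f<\infty$
everywhere. Put
$$
p:=\frac1{2q}-3\geq0,\qquad\nu(d\ell):=\ell\,df(\ell)-pf(\ell)\,d\ell.
$$
By (\ref{virial}) and (\ref{const}), for every $\lambda>0$ the function
$u_\lambda^2$ is $|\nu|$-integrable, and
$$
\int u_\lambda^2\,d\nu=\frac{2-12q-4pq}\lambda=0.
$$
Lemma 5.1 gives $\ell\,df=pf\,d\ell$, so $f(\ell)$ is a constant multiple of
$\ell^p$. The constant is $1$, because $f_j(1)=1$. Since $p$ does not depend
on the sequence, $F(nz)/F(n)\to z^p$ as $n\to\infty$ for every $z>0$. $\Box$

\section{Strong theorems}

For the ordinary random walk, the lower classes of the time spent on the
positive side were determined by Chung and Erd\H os \cite{CE}. The next test
holds for all passage times, whether or not $R(t)$ has a limit law. Recall
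$G$ and $g$ from (\ref{gdef}).

\begin{theorem}
Let $\psi(t)\geq s_0$ be non-decreasing. If
\begin{equation}
\sum_{n=1}^\infty\frac{g(\psi(G(n)))}{n^2}<\infty, \label{test}
\end{equation}
then almost surely $A(t)>\psi(t)$ for all large $t$. Otherwise, almost surely
$A(t)\leq\psi(t)$ for some arbitrarily large values of $t$.
\end{theorem}

\pf We begin with two estimates. If $\zeta\leq n$ and
$\max_x2U_x(\ell)\leq n$, then $\Theta^+(\ell)\leq G(n)$. Since $2U_x(\ell)$
is a non-negative martingale with mean $\ell$, Doob's inequality and
(\ref{tails}) give
\begin{equation}
\bp(\Theta^\pm(\ell)>G(n))\leq\frac{2\ell}n. \label{upper}
\end{equation}

Define the {\it size} $J$ of an excursion of the walk as the largest $n$ such
that the excursion crosses at least $n$ edges at least $n$ times each. If a
positive excursion of size at least $n$ has label at most $\ell$, then
$\Theta^+(\ell)\geq G(n)$, and likewise on the negative side. With
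$c_0=e^{-16}/4$ we have
\begin{equation}
\frac{c_0}n\leq\bp(J\geq n)\leq\frac1n. \label{size}
\end{equation}
The upper bound is the probability of reaching distance $n$ from $0$. For the
lower bound, let $U_x$ be the upcrossing numbers of one positive excursion,
so that $U_0=1$. The explicit law of this Galton--Watson process gives
$$
\bp(U_n\geq16n)=\frac1{n+1}\Big(\frac n{n+1}\Big)^{16n-1}\geq
\frac{e^{-16}}{2n}.
$$
Given $U_n=z\geq16n$, Kolmogorov's inequality shows that $U_x\geq z/2$ for
all $n\leq x\leq2n$ with probability at least $1-8n/z\geq1/2$. This proves
(\ref{size}).

Put $h(n):=g(\psi(G(n)))$. This sequence is non-decreasing, so for any
integer $M\geq2$ condition (\ref{test}) is equivalent to
$\sum_kh(M^k)M^{-k}<\infty$.

Assume (\ref{test}). Let $n=2^k$ and $d=h(2n)+1$. For large $k$ we have
$d\leq n/2$. Choose $a$ with $\psi(G(2n))<a<G(d)$, and put $b=G(n)-a$. Then
$b\geq G(n/2)$, because $G(n/2)\leq G(n)/2$. If $A(t)\leq\psi(t)$ for some
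$t\in[G(n),G(2n)]$, then $A(a+b)<a$. By Lemma 2.1 this implies
$\Theta^-(\rho^+(a))>G(n/2)$. Now $\rho^+(a)$ is independent of $\Theta^-$,
and it does not exceed the first label of a positive excursion of size at
least $d$. By (\ref{upper}) and (\ref{size}), the probability of our event is
therefore at most
$$
\frac4n\,\be\rho^+(a)\leq\frac{8d}{c_0n}.
$$
This is summable in $k$, and the Borel--Cantelli lemma gives the first
assertion.

Now assume that (\ref{test}) fails. Fix an integer $M\geq2/c_0$ and
$\varepsilon>0$, and let $\ell_k=\varepsilon h(M^k)$. Let $E_k$ be the event
that some negative excursion with label at most $\ell_k$ has size in
$[M^k,M^{k+1})$. These events concern disjoint parts of a Poisson process, so
they are independent. By (\ref{size})
$$
\bp(E_k)\geq1-\exp\big(-c_0\ell_kM^{-k}/4\big).
$$
Hence almost surely infinitely many $E_k$ occur. The events
$$
E_k':=\{\Theta^+(\ell_k)\leq G(h(M^k))\}
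$$
are independent of the negative excursions, and $\bp(E_k')\geq1-2\varepsilon$
by (\ref{upper}). Condition on the negative excursions and apply Fatou's
lemma along the indices for which $E_k$ occurs. It follows that
$E_k\cap E_k'$ occurs infinitely often with probability at least
$1-2\varepsilon$. On $E_k\cap E_k'$ the time
$t=\Theta^+(\ell_k)+\Theta^-(\ell_k)$ is at least $G(M^k)$, and
$$
A(t)=\Theta^+(\ell_k)\leq G(h(M^k))\leq\psi(G(M^k))\leq\psi(t).
$$
As $\varepsilon$ is arbitrary, the second assertion follows. $\Box$

\medskip
For power-like passage times the test takes a familiar form.

\begin{theorem}
Suppose that $F(k)/k^p$, $k\geq1$, is bounded away from $0$ and $\infty$ for
some $p\geq0$. Then {\rm(\ref{test})} is equivalent to
$$
\int_1^\infty\Big(\frac{\psi(t)}t\Big)^{1/(1+p)}\frac{dt}t<\infty.
$$
In particular, almost surely
$$
\liminf_{t\to\infty}R(t)(\log t)^\beta=
\begin{cases}0&\mbox{if }\beta\leq1+p,\\ \infty&\mbox{if }\beta>1+p.\end{cases}
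$$
\end{theorem}

\pf Here $G(n)$ is of order $n^{1+p}$ and $g(t)$ is of order $t^{1/(1+p)}$.
Since $\psi$ is monotone, the substitution $t=y^{1+p}$ shows that the series
and the integral converge together. For the last statement apply Theorem 6.1
with $\psi(t)=Ct(\log t)^{-\beta}$ for large $t$, where $C>0$ is arbitrary.
$\Box$

\medskip\noindent
{\bf Remark:} For $s_k\equiv1$ we have $p=1$, and Theorem 6.2 is the test of
\cite{CE}. By symmetry, both theorems of this section also hold with $t-A(t)$
in place of $A(t)$ and $1-R(t)$ in place of $R(t)$.

\begin{thebibliography}{99}

\bibitem{BPY} Barlow, M., Pitman, J. and Yor, M.: Une extension
multidimensionnelle de la loi de l'arc sinus. {\it S\'eminaire de
Probabilit\'es XXIII}, Lecture Notes in Math. {\bf 1372}, Springer, 1989,
294--314.

\bibitem{BE} Bennewitz, C.: A proof of the local Borg--Marchenko theorem.
{\it Comm. Math. Phys.} {\bf 218} (2001), 131--132.

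\bibitem{BO} Borg, G.: Eine Umkehrung der Sturm--Liouvilleschen
Eigenwertaufgabe. {\it Acta Math.} {\bf 78} (1946), 1--96.

\bibitem{CPY} Carmona, Ph., Petit, F. and Yor, M.: Beta variables as times
spent in $[0,\infty[$ by certain perturbed Brownian motions. {\it J. London
Math. Soc.} {\bf 58} (1998), 239--256.

\bibitem{CE} Chung, K.L. and Erd\H os, P.: On the application of the
Borel--Cantelli lemma. {\it Trans. Amer. Math. Soc.} {\bf 72} (1952),
179--186.

\bibitem{CFR} Cs\'aki, E., F\"oldes, A. and R\'ev\'esz, P.: Transient nearest
neighbor random walk and Bessel process. {\it J. Theoret. Probab.} {\bf 22}
(2009), 992--1009.

\bibitem{EV} Engl\"ander, J. and Volkov, S.: Impatient random walk.
{\it J. Theoret. Probab.} {\bf 32} (2019), 2020--2043; arXiv:1709.05421.

\bibitem{EK} Erd\H os, P. and Kac, M.: On the number of positive sums of
independent random variables. {\it Bull. Amer. Math. Soc.} {\bf 53} (1947),
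1011--1020.

\bibitem{FE} Feller, W.: {\it An Introduction to Probability Theory and Its
Applications}, Vol. II, 2nd ed. Wiley, 1971.

\bibitem{GS} Getoor, R.K. and Sharpe, M.J.: Excursions of Brownian motion and
Bessel processes. {\it Z. Wahrsch. Verw. Gebiete} {\bf 47} (1979), 83--106.

\bibitem{IM} It\^o, K. and McKean, H.P.: {\it Diffusion Processes and Their
Sample Paths}. Springer, 1965.

\bibitem{KN} Knight, F.B.: Random walks and a sojourn density process of
Brownian motion. {\it Trans. Amer. Math. Soc.} {\bf 109} (1963), 56--86.

\bibitem{LA} Lamperti, J.: An occupation time theorem for a class of
stochastic processes. {\it Trans. Amer. Math. Soc.} {\bf 88} (1958),
380--387.

\bibitem{LE} L\'evy, P.: Sur certains processus stochastiques homog\`enes.
{\it Compositio Math.} {\bf 7} (1939), 283--339.

\bibitem{RY} Revuz, D. and Yor, M.: {\it Continuous Martingales and Brownian
Motion}, 3rd ed. Springer, 1999.

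\bibitem{WA} Watanabe, S.: Generalized arc-sine laws for one-dimensional
diffusion processes and random walks. {\it Proc. Sympos. Pure Math.} {\bf 57}
(1995), 157--172.

\bibitem{WI} Williams, D.: Markov properties of Brownian local time.
{\it Bull. Amer. Math. Soc.} {\bf 75} (1969), 1035--1036.

\bibitem{YA} Yamato, K.: Excursion-dependent inverse-subordinator time changes
of regenerative processes: Excursion structure and multiscale occupation-time
limits. arXiv:2605.23659 (2026).

\end{thebibliography}

\end{document}
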